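\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\GA}{\textup{GA}}
\newcommand{\GL}{\textup{GL}}

\title{A $2\times 2$ matrix decides the shifted linearizability\\ of the Nagata automorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N$ be the Nagata automorphism and let $L=(aX,bY,cZ)$ be invertible, with $ac=b^2$. Maubach and Poloni proved over $\C$ that $LN$ is linearizable if and only if $bc\neq 1$. We read off both implications from the action of $LN$ on the two polynomials $Y$ and $Z(XZ+Y^2)$. If $bc\neq1$, an eigenvector in their span gives the linearizing coordinates. If $bc=1$, the action is a Jordan block, which rules out linearization. The proof uses only substitution and the chain rule, and it works over every field.
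\end{abstract}

\section{Preliminaries}\label{pre}

\subsection{Introduction}

Polynomial automorphisms of the line and of the plane are all tame. In dimension three this fails: Shestakov and Umirbaev \cite{SU} showed that the Nagata automorphism $N$ of $\C^3$ is not tame. An automorphism that is not tame can nevertheless be conjugate to a linear map. Maubach and Poloni found that this happens for $2N$, but not for $N$ or $-N$. Their main result is the following \cite[Theorem 3.3 and Corollary 3.8]{MP}.

\medskip\noindent
{\bf Theorem (Maubach--Poloni).} {\em Let $a,b,c\in\C^*$ satisfy $ac=b^2$. Then $(aX,bY,cZ)\circ N$ is linearizable if and only if $bc\neq1$.}
\medskip

They prove this for all powers $N^\lambda$ with $\lambda\ne0$. They obtain the ``if'' part, with an explicit conjugating map, over every field of characteristic different from $2$. Theorem \ref{main} below contains all of these statements and holds over any field.

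In \cite{MP} the two implications have separate proofs. The ``if'' part is short, and rests on a commutation rule between $N^\lambda$ and the diagonal map $L$. Furter and Kraft \cite[Proposition 15.11.2]{FK} recover its scalar case in the language of algebraic groups. The ``only if'' part is longer, and splits according to whether $b$ is a root of unity. If it is, one compares orders. If it is not, one computes the invariant ring of $LN^\lambda$, using a grading, a lemma on exponentials of locally nilpotent derivations, and the kernel of the Nagata derivation. One then compares transcendence degrees.

Maubach and Poloni mention that other arguments exist. The shortest one we know from the standard theory uses the Jordan decomposition of locally finite automorphisms (see \cite{FM07}). For $bc=1$, one checks that $L$ is semisimple, that $N^\lambda$ is unipotent, and that they commute. Uniqueness of the decomposition then shows that $LN^\lambda$ is not semisimple, so it is not conjugate to its linear part $L$.

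The proof given here needs no commutation rule, derivation, invariant ring or decomposition theorem. Both implications come from the single formula \eqref{key}, and the saving lies mainly in the ``only if'' part. Like the arguments above, ours uses the fact that a linearizable map fixing the origin is conjugate to its linear part. We include a proof of this fact.

Several of the ingredients are known. The conjugating map that we find is the one in \cite{MP}. Working with $XZ+Y^2$ in place of $X$ is the classical way to decompose $N$ over $k(Z)$. Resonant terms as obstructions to linearization go back to Poincar\'e and Dulac (see \cite[Chapter 5]{A}), and Furter and Maubach \cite[Lemma 2.5]{FM10} detect such terms in triangular plane automorphisms through a failure of semisimplicity. Our contribution is the observation that one invariant two-dimensional space of polynomials settles the whole theorem.

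The rest of section \ref{pre} fixes notation and proves the only lemma needed. Section \ref{hom} gives a direct proof of the general theorem of \cite{MP} on homogeneous derivations. Section \ref{nagata}, which does not depend on section \ref{hom}, proves the main theorem. Section \ref{final} treats the diagonal maps with $ac\neq b^2$.

\subsection{Notations and definitions}\label{notation}

Throughout, $k$ is a field, $k^{[n]}=k[X_1,\dots,X_n]$, and $\GA_n(k)$ is the group of polynomial automorphisms $F=(F_1,\dots,F_n)$, with product $FG=F\circ G$. We write $F^*$ for the $k$-algebra automorphism $p\mapsto p\circ F$ of $k^{[n]}$, so that $(FG)^*=G^*F^*$. The Jacobian matrix of $F$ is $JF$. We call $F$ {\em linearizable} if it is conjugate in $\GA_n(k)$ to an element of $\GL_n(k)$. Following \cite{MP}, we call $F$ {\em shifted linearizable} if $LF$ is linearizable for some $L\in\GL_n(k)$.

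Put $\Delta=XZ+Y^2$ and, for $\lambda\in k$,
\[
N^\lambda=(X-2\lambda Y\Delta-\lambda^2Z\Delta^2,\ Y+\lambda Z\Delta,\ Z).
\]
The Nagata automorphism is $N=N^1$. Expanding the square gives
\begin{equation}\label{inv}
\Delta\circ N^\lambda=(X-2\lambda Y\Delta-\lambda^2Z\Delta^2)Z+(Y+\lambda Z\Delta)^2=\Delta .
\end{equation}
So $N^\mu N^\lambda$ and $N^{\mu+\lambda}$ have the same effect on $Y$, $Z$ and $\Delta$, and hence on $X=(\Delta-Y^2)/Z$. They are therefore equal. In particular $N^\lambda$ is an automorphism, with inverse $N^{-\lambda}$.

(In characteristic zero, $(N^\lambda)^*=\exp(\lambda\Delta(Z\partial_Y-2Y\partial_X))$, which is the definition in \cite{MP}. Our expanded formula corrects misprinted coefficients in the arXiv version of that paper.)

\subsection{A basic result}

\begin{lemma}\label{basic}
Let $F\in\GA_n(k)$ be linearizable, with $F(0)=0$ and with $L=JF(0)$ diagonal. Then $k^{[n]}$ has a basis of eigenvectors of $F^*$.
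\end{lemma}

\begin{proof}
Write $GF=AG$ with $G\in\GA_n(k)$ and $A\in\GL_n(k)$. By the chain rule at the origin, $B=JG(0)$ is invertible and $BL=AB$. Hence the automorphism $H=B^{-1}G$ satisfies $HF=LH$. This says that its components $H_1,\dots,H_n$ are eigenvectors of $F^*$. The monomials in $H_1,\dots,H_n$ form the required basis.
\end{proof}

\section{Shifted linearizability of homogeneous exponentials}\label{hom}

Give the variables of $\C^{[n]}$ weights $w_1,\dots,w_n\in\C$. A derivation $D$ is {\em homogeneous of degree $d$} if, for each $e$, it maps the homogeneous component of weight $e$ into that of weight $e+d$. It is {\em locally finite} if each polynomial lies in a finite-dimensional $D$-stable subspace. In that case $\exp(D)=F^*$ for a unique $F\in\GA_n(\C)$.

The next statement is \cite[Theorem 2.4]{MP}. The idea of rescaling $D$ by a diagonal map is from that paper. If the scaling factor is chosen to be $2$, then $F$ itself is the conjugating map, and no Lie algebra computation is needed.

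\begin{theorem}
Let $F^*=\exp(D)$, where $D$ is locally finite and homogeneous of degree $d\neq0$. Put $L=(2^{w_1/d}X_1,\dots,2^{w_n/d}X_n)$, where $2^t=\exp(t\log2)$. Then $LF=FLF^{-1}$. In particular, $F$ is shifted linearizable.
\end{theorem}

\begin{proof}
On the component of weight $e$, the map $L^*$ is multiplication by $2^{e/d}$. Thus $L^*D=2DL^*$, and so $L^*\exp(D)=\exp(2D)L^*$. This reads $FL=LF^2$.
\end{proof}

For the usual grading, $L$ is a scalar map.

\section{Which shifts of Nagata are linearizable?}\label{nagata}

\begin{theorem}\label{main}
Let $k$ be any field and let $a,b,c,\lambda\in k^*$ with $ac=b^2$. Put $L=(aX,bY,cZ)$. Then $F=LN^\lambda$ is linearizable if and only if $bc\neq1$. In that case
\[
N^{\mu}FN^{-\mu}=L,\qquad\text{where }\ \mu=\frac{\lambda}{1-bc}.
\]
\end{theorem}

\begin{proof}
We have $F^*Z=cZ$. By \eqref{inv} and $ac=b^2$, we also have $F^*\Delta=b^2\Delta$. Put $W=Z\Delta$, and let $T$ be the $k$-linear operator $F^*-b\cdot\mathrm{id}$ on $k[X,Y,Z]$. Then
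\begin{equation}\label{key}
TY=b\lambda\,W,\qquad TW=b(bc-1)\,W.
\end{equation}

{\em The linearizable case: $bc\neq1$.} Write $N^\mu=(x,y,Z)$. Since $y=Y+\mu W$, formula \eqref{key} gives $Ty=0$, that is, $F^*y=by$. By \eqref{inv} we have $xZ=\Delta-y^2$. So $F^*$ multiplies $xZ$ by $b^2$, and therefore multiplies $x$ by $b^2/c=a$. Hence $N^\mu F=(ax,by,cZ)=LN^\mu$.

{\em The non-linearizable case: $bc=1$.} Formula \eqref{key} gives $TY\neq0$ and $T^2Y=0$. An operator with a basis of eigenvectors has the same kernel as its square, so neither $T$ nor $F^*$ has such a basis. Since $F(0)=0$ and $JF(0)=L$, lemma \ref{basic} shows that $F$ is not linearizable.
\end{proof}

Taking $a=b=c=s$, we see that $sN$ is linearizable exactly when $s^2\neq1$. Over $\C$, for example, $N^{-1/3}(2N)N^{1/3}=(2X,2Y,2Z)$.

\begin{remark}
The matrix of the title is that of $F^*$ on $kW+kY$, in the basis $(W,Y)$:
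\[
\begin{pmatrix} b^2c& b\lambda\\ 0& b\end{pmatrix}.
\]
The theorem says that $F$ is linearizable if and only if this matrix is diagonalizable.
\end{remark}

\begin{remark}
The order of composition does not affect the criterion, because $N^\lambda L$ is conjugate to $LN^\lambda$. The explicit formula in \cite[Theorem 3.3]{MP} multiplies ring automorphisms, and so uses the order opposite to ours. To recover it, put $\nu=\mu-\lambda=bc\lambda/(1-bc)$. Our identity becomes $N^{\nu}N^\lambda LN^{-\nu}=L$, which is that formula read from right to left.
\end{remark}

\section{The remaining diagonal shifts}\label{final}

The same two polynomials show that the hypothesis $ac=b^2$ excludes no linearizable map. This section is a complement, and is not needed for the results above. For a similar degree computation, with the shift $(Z,Y,X)$, see \cite[Lemma 7]{KZ}.

\begin{corollary}
Let $k$ be any field and let $a,b,c,\lambda\in k^*$. Then $F=(aX,bY,cZ)\circ N^\lambda$ is linearizable if and only if $ac=b^2$ and $bc\neq1$.
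\end{corollary}

\begin{proof}
By theorem \ref{main}, it suffices to show that $F$ is not linearizable when $ac\neq b^2$. We have $\Delta(aX,bY,cZ)=ac\Delta+(b^2-ac)Y^2$, so \eqref{inv} gives
\[
F^*\Delta=ac\Delta+(b^2-ac)(Y+\lambda W)^2,
\]
where again $W=Z\Delta$. Thus the polynomials $Y_m=Y\circ F^m$ and $W_m=W\circ F^m$ satisfy
\begin{align*}
Y_{m+1}&=b(Y_m+\lambda W_m),\\
W_{m+1}&=ac^2W_m+c^{m+1}(b^2-ac)Z(Y_m+\lambda W_m)^2 .
\end{align*}
If $\deg Y_m<\deg W_m$, then $\deg Y_{m+1}=\deg W_m$ and $\deg W_{m+1}=2\deg W_m+1$. Since $\deg Y_0=1$ and $\deg W_0=3$, induction gives $\deg Y_m=2^{m+1}-1$ and $\deg W_m=2^{m+2}-1$. As $Y_m$ is a component of $F^m$, the degrees of the iterates of $F$ are unbounded. But if $F=G^{-1}AG$ with $A$ linear, then $\deg F^m\leq\deg(G^{-1})\deg(G)$ for all $m$.
\end{proof}

\end{document}
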